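\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\title[Lam\'e equations and multiple Green's functions]{Lam\'e equations with real monodromy and multiple Green's functions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{BMMS}, Bogdanov, Mamayusupov, Mukherjee and Schleicher showed that the tori whose Green's function has five critical points fill simply connected regions of the upper half plane, each bounded by three analytic arcs. We extend this to the multiple Green's function $G_n$ for every $n$, and more generally to all Darboux--Treibich--Verdier equations: every component of the locus of unitary monodromy projects diffeomorphically onto a Jordan domain with three analytic sides and three rational vertices. It follows that the regions where the number of nontrivial critical points of $G_n$ is constant are simply connected. We also prove that the largest possible number of pairs of such critical points is $n/2+o(n)$. In particular, the recent bound $n$ of Chen and Lin is not optimal for large $n$.
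\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $\tau$ in the upper half plane $\HH$, let $\Lambda_\tau=\Z+\Z\tau$. The Green's function $G$ of the flat torus $\C/\Lambda_\tau$ is the solution with mean zero of $-\Delta G=\delta_0-1/\Im\tau$. Lin and Wang \cite{LW} proved that $G$ has three or five critical points, and Bergweiler and Eremenko \cite{BE} found a proof by antiholomorphic dynamics. The main theorem of \cite{BMMS} describes the two cases in the parameter plane. Each region with five critical points is simply connected and is bounded by three simple real-analytic arcs that run out to the boundary of $\HH$. Each of the remaining regions is simply connected and is bounded by two such arcs. For another approach, see \cite{CKLW}.

This is the first case of a problem with an integer parameter $n\geq1$. The \emph{multiple Green's function}
\[
G_n(z_1,\dots,z_n)=\sum_{j<k}G(z_j-z_k)-n\sum_jG(z_j)
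\]
is defined on unordered $n$-tuples of distinct nonzero points of the torus. A critical point is \emph{trivial} if it is invariant under $z\mapsto-z$; for almost every $\tau$ there are $2n+1$ of these. The other critical points come in pairs, and we write $N_n(\tau)$ for the number of pairs. Chai, Lin and Wang \cite{CLW} proved that $N_n(\tau)$ is the number of even solutions of the mean field equation $\Delta U+e^U=8\pi n\delta_0$. They also proved that it is the number of $B\in\C$ for which the Lam\'e equation $y''=(n(n+1)\wp+B)y$ has \emph{unitary} monodromy, i.e.\ monodromy conjugate into $SU(2)$.

We allow singularities at all four half-periods. Fix a nonzero weight $\mathbf n=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$, put $(\omega_0,\dots,\omega_3)=(0,1,\tau,1+\tau)$, and consider the Darboux--Treibich--Verdier equation
\begin{equation}\label{dtv}
y''=Qy,\qquad Q(z)=\sum_{k=0}^3n_k(n_k+1)\,\wp\left(z-\frac{\omega_k}2\right)+B.
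\end{equation}
The \emph{unitary locus} $\cU\subset\HH\times\C$ is the set of $(\tau,B)$ for which \eqref{dtv} has unitary monodromy. Its points correspond to the even solutions of $\Delta U+e^U=8\pi\sum n_k\delta_{\omega_k/2}$; see \cite{CL1}. We call its connected components \emph{unitary components}. For $\mathbf n=(1,0,0,0)$, they project to the regions with five critical points.

The following is known for the Lam\'e weights $(n,0,0,0)$. Eremenko, Mondello and Panov \cite{EMP} classified the unitary components as abstract surfaces. With Gabrielov \cite{EGMP}, they showed that the boundaries project to immersed analytic curves, the \emph{Lin--Wang curves}. The shape of the projection of a component was left open there, already for $n=2$ \cite[\S11]{EGMP}. Lin \cite{Li} proved that $\{N_n>0\}$ is open, and Chen, Fu and Lin \cite{CFL} proved that the critical points of $G_n$ are non-degenerate for almost every $\tau$. Recently, Chen and Lin \cite{CL2} proved that nontrivial critical points are always non-degenerate, which means that $\cU\to\HH$ is a local diffeomorphism, and that $N_n\leq n$. They showed that this bound is attained for $n=2,3$, asked whether it is optimal for $n\geq4$, and announced a sequel on four singular sources.

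Our main result is global, and holds for every weight.

\begin{theorem}[Topology of unitary components and their boundaries]\label{main}
For every weight $\mathbf n$ and every unitary component $H$, the projection $(\tau,B)\mapsto\tau$ is a real-analytic diffeomorphism of $H$ onto a Jordan domain $\Omega\subset\HH$. The boundary of $\Omega$ in the Riemann sphere consists of three distinct points of $\mathbb Q\cup\{\infty\}$ and three disjoint simple regular real-analytic arcs in $\HH$ that join these points in pairs. The rotation angles of the monodromy map $\Omega$ diffeomorphically onto an open Euclidean triangle. Each boundary arc is parametrized by the ratio of the translation lengths of the limiting parabolic monodromy.
\end{theorem}

For the Lam\'e weights, this gives the topology of the regions with a given number of critical points. By a \emph{Farey triangle} we mean an image under $SL_2(\Z)$ of the ideal hyperbolic triangle with vertices $0,1,\infty$.

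\begin{theorem}[Regions with a constant number of critical points]\label{regions}
Let $\mathbf n=(n,0,0,0)$. Each of the domains $\Omega$ lies in a Farey triangle and has the same vertices, and exactly $n(n+1)/2$ unitary components lie over each Farey triangle. The set where $N_n$ fails to be locally constant is the union of the boundary arcs of these domains. Every component of its complement is simply connected.
\end{theorem}

For $n=1$, there is one domain in each Farey triangle and one two-sided region around each Farey edge, so we recover the topological part of the theorem of \cite{BMMS}. For larger $n$, the domains overlap. Our last theorem determines asymptotically how many of them can have a point in common.

\begin{theorem}[Asymptotically optimal bound]\label{count}
As $n\to\infty$,
\[
\left\lceil\frac n2\right\rceil\leq\max_{\tau\in\HH}N_n(\tau)\leq\frac n2+o(n).
\]
\end{theorem}

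This answers the question of \cite{CL2} in the negative for all large $n$. The proof uses compactness and gives no explicit threshold. We do not determine the exact maximum.

The paper is organized as follows. In Section \ref{real}, we enlarge $\cU$ to the locus of real monodromy and show that each component of this larger locus is a graph over all of $\HH$. In Section \ref{interior}, we parametrize every unitary component by a convex polygon. In Section \ref{boundary}, we study the sides and corners of the polygon, and prove Theorems \ref{main} and \ref{regions}. Section \ref{counting} contains the proof of Theorem \ref{count}.

Several of the ideas come from earlier work. Real monodromy is treated as an eigenvalue problem for single-valued functions in \cite{Be,EFK}. Section \ref{real} is analogous to Faltings' transversality theorem \cite{Fa} and to the grafting theorem of Scannell and Wolf \cite{SW}. Cutting and gluing spherical surfaces along nets is a method of \cite{EG,EMP}. The degree count in Lemma \ref{degree} is that of \cite{CL2}. For a fixed torus, the limit distribution of the roots that appear in Section \ref{counting} was studied in \cite{STT}.

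\section{The Family of Equations, and the Real Locus}\label{real}

We call all points $p\in\frac12\Lambda_\tau$ half-periods, and put $n_p=n_k$ if $p\equiv\omega_k/2$. The potential $Q$ is invariant under the group $\cG$ that consists of the translations by $\Lambda_\tau$ and the reflections $z\mapsto2p-z$. We identify these groups for different $\tau$ by using the real coordinates $z=x_1+x_2\tau$. Since $Q$ is even about $p$, there are unique solutions
\[
u_p=(z-p)^{-n_p}(1+\cdots),\qquad v_p=(z-p)^{n_p+1}(1+\cdots)
\]
of \eqref{dtv} whose second factors are even power series in $z-p$. So all solutions are meromorphic in $\C$. In the basis $u=u_0$, $v=v_0$, the monodromy along $\omega\in\Lambda_\tau$ is
\[
u(z+\omega)=a(\omega)u+b(\omega)v,\qquad v(z+\omega)=c(\omega)u+a(\omega)v,\qquad a^2-bc=1.
\]
The diagonal entries agree because $z\mapsto-z$ conjugates this matrix to its inverse. All entries are holomorphic in $(\tau,B)$.

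These matrices are not all equal to $\pm I$. Otherwise all the reflections would have the same two eigenlines, so $uv$ would be proportional to $u_pv_p$ for each $p$. It would then be an entire elliptic function vanishing at $0$.

\begin{definition}
The \emph{real locus} $\cR$ is the set of $(\tau,B)$ for which there is a $\kappa\neq0$ such that the monodromy is real in the basis $(u,\kappa v)$. The \emph{parabolic locus} $\cP\subset\cR$ is the subset where $a(\omega)=\pm1$ for all $\omega$.
\end{definition}

For a parameter in $\cR$, the \emph{developing map} $f=\kappa v/u$ is odd and has Schwarzian derivative $-2Q$. It has local degree $2n_p+1$ at $p$, and is locally univalent elsewhere. It is equivariant under a homomorphism $\rho:\cG\to PGL_2(\R)$, for which translations preserve the upper and lower half planes and reflections exchange them.

\begin{lemma}\label{surface}
The set $\cR$ is a closed real-analytic surface in $\HH\times\C$, and $\cU$ is an open subset of $\cR$. The boundary of $\cU$ is $\cP$. It is a regular real-analytic curve, and locally $\cU$ lies on exactly one side of it.
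\end{lemma}

\begin{proof}
Near any parameter, one of $b(1),c(1),b(\tau),c(\tau)$ is nonzero. The cases are alike, so assume $c(1)\neq0$. Commutativity gives $b(1)c(\tau)=b(\tau)c(1)$. Hence the monodromy in the basis $(u,v/c(1))$ is determined by
\[
M=(A_1,A_2,\lambda)=\bigl(a(1),a(\tau),c(\tau)/c(1)\bigr),
\]
which is a point of the smooth surface $A_2^2-1=\lambda^2(A_1^2-1)$. Locally, $\cR$ is the set where $M$ is real. Within it, $\cU$ is given by $A_1^2<1$ and $\cP$ by $A_1^2=1$. Near $A_1^2=1$, the surface has coordinates $(A_1,\lambda)$. So it suffices to show that $M$ is locally biholomorphic.

Let $(\dot\tau,\dot B)$ lie in the kernel of $dM$, and put $f=v/(c(1)u)$ and $\eta=\dot f/f'$. The monodromy of $f$ is stationary to first order, so $\eta(z+\omega)=\eta(z)-\dot\omega$. Each value $f(p)$ is a fixed point of a stationary M\"obius involution, and so is stationary too. As the local degree at $p$ is constant, $\eta$ is holomorphic at $p$, with $\eta(p)=-\dot p$. Thus $\eta$ is entire and $\eta'$ is elliptic. Since $\eta$ has period $1$ and vanishes at $0$, it is zero. Therefore $\dot\tau=0$ and $\dot f=0$, which gives $\dot B=0$.
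\end{proof}

To a parameter in $\cR$ we attach the real function $\psi=\Im(\kappa v\overline u)$. It is doubly periodic and odd, and away from the half-periods it satisfies
\begin{equation}\label{eigen}
\partial_z^2\psi=Q\psi.
\end{equation}
It is a Hermitian form in $(u_p,v_p)$ that is odd about $p$. Since $|u_p|^2$ and $|v_p|^2$ are even about $p$, we have
\begin{equation}\label{local}
\psi=\Im(\kappa_pv_p\overline{u_p})\qquad\text{for some }\kappa_p\neq0.
\end{equation}
Thus $\psi=O(|z-p|)$ and $\nabla\psi=O(1)$, although the solutions of \eqref{dtv} have poles. In particular, $\psi$ is Lipschitz.

\begin{lemma}[Variation of the accessory parameter]\label{variation}
Every tangent vector $(\dot\tau,\dot B)$ of $\cR$ at $(\tau,B)$ satisfies
\[
|\dot B|\leq C(1+|B|)\,|\dot\tau|,
\]
where $C$ is independent of $B$ and locally bounded in $\tau$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance to the set of half-periods. We first show that, with integrals over the torus,
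\begin{equation}\label{energy}
\int\bigl(|\nabla\psi|^2+\varrho^{-2}\psi^2\bigr)\leq C(1+|B|)\int\psi^2.
\end{equation}
Put $r=r_0(1+|B|)^{-1/2}$, where the discs of radius $4r_0$ about the half-periods are disjoint. The functions $r^2Q(p+r\zeta)-n_p(n_p+1)\zeta^{-2}$ stay in a compact family of even holomorphic functions on $|\zeta|<3$. By \eqref{local}, $\psi(p+r\zeta)$ is a multiple of
\[
\Im\bigl(e^{i\vartheta}\zeta^{n_p+1}\overline\zeta^{\,-n_p}V_1\overline{V_2}\bigr),
\]
where $V_1,V_2$ stay in a compact family of holomorphic functions with value $1$ at $0$. By compactness, the part of the left side of \eqref{energy} over $\{\varrho<2r\}$ is at most $Cr^{-2}\int\psi^2$.

Take a cut-off function $\chi$ that is $0$ for $\varrho<r$ and $1$ for $\varrho>2r$, with $\nabla^j\chi=O(r^{-j})$. By \eqref{eigen} and the estimate just proved, $\|\partial_z^2(\chi\psi)\|_2\leq Cr^{-2}\|\psi\|_2$. Expansion in Fourier series gives
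\[
\|\nabla(\chi\psi)\|_2^2\leq4\|\chi\psi\|_2\,\|\partial_z^2(\chi\psi)\|_2\leq Cr^{-2}\|\psi\|_2^2,
\]
and \eqref{energy} follows.

Now differentiate \eqref{eigen} along $\cR$, keeping $(x_1,x_2)$ fixed. In these coordinates, $\partial_z$ is the operator $D=(\partial_{x_2}-\overline\tau\partial_{x_1})/(\tau-\overline\tau)$. By \eqref{local}, $\dot\psi=O(\varrho)$ and $\nabla\dot\psi=O(1)$. We may therefore multiply by $\psi$ and integrate by parts, with no contribution from the half-periods. The terms with $\dot\psi$ cancel by \eqref{eigen}. With $V=Q-B$, we obtain
\[
\dot B\int\psi^2=-\int\bigl(2\,D\psi\,\dot D\psi+\dot V\psi^2\bigr).
\]
Here $|\dot D\psi|\leq C|\dot\tau||\nabla\psi|$ and $|\dot V|\leq C|\dot\tau|\varrho^{-2}$. Since $\psi$ is real, $\int\psi^2>0$, and \eqref{energy} completes the proof.
\end{proof}

\begin{corollary}\label{sheets}
Every connected component of $\cR$ is the graph of a real-analytic function $B:\HH\to\C$.
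\end{corollary}

\begin{proof}
By Lemma \ref{variation}, $\cR\to\HH$ is a local diffeomorphism. Pull back the hyperbolic metric. Along a path of finite length, $\tau$ stays in a compact set, and $B$ stays bounded by Gronwall's inequality. As $\cR$ is closed, the metric is complete. So each component covers $\HH$, which is simply connected.
\end{proof}

We call these components \emph{sheets}.

\begin{remark}
For Lam\'e weights and unitary parameters, the case $\dot\tau=0$ of Lemma \ref{variation} is equivalent to the non-degeneracy proved in \cite{CL2}.
\end{remark}

\section{Simple-connectedness of Unitary Components}\label{interior}

By a \emph{net} we mean a connected $\cG$-invariant graph in the plane with the following properties. Its vertices are the half-periods, the valence of $p$ is $2(2n_p+1)$, and there are no loops. Its faces are bounded Jordan domains. They carry signs, which differ for adjacent faces, are preserved by translations, and are reversed by reflections. We orient each edge so that the positive face is on its left.

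For a unitary parameter, we scale $\kappa$ so that the monodromy of $f$ along $\Lambda_\tau$ fixes $\pm i$. Then $F=(1+if)/(1-if)$ satisfies $F(-z)=1/F(z)$, and translations multiply $F$ by constants of modulus one.

\begin{lemma}\label{net}
For a unitary parameter, $\Gamma=\{\psi=0\}=\{|F|=1\}$ is a net, with the signs of $\psi$. The map $f$ sends each face conformally onto a half plane.
\end{lemma}

\begin{proof}
On a face, $f$ pulls the hyperbolic metric back to a multiple of $|dz|/|\psi|$. This metric is complete, because $\psi$ is bounded and Lipschitz. So $f$ is a conformal isomorphism of the face onto a half plane. The face contains exactly one zero or pole of $F$, and hence no translation preserves it. The faces on the torus are therefore discs, so $\Gamma$ is connected and its faces are bounded. They are Jordan domains because $f$ is continuous on their closures and the boundary correspondence is injective. The valences are given by the local degrees of $f$. A loop would be mapped onto the whole circle, and would be the entire boundary of two bounded faces, which is impossible.
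\end{proof}

A \emph{configuration} on a net is a pair $(\rho,\xi)$. Here $\rho:\cG\to PGL_2(\R)$ is a homomorphism for which translations preserve the two half planes and reflections exchange them, and $\xi$ is an equivariant map from the vertices to $\R\cup\{\infty\}$. We require that the vertices of each face go to distinct points, in the correct cyclic order on the boundary of the half plane with the sign of that face. We use the unit circle in place of $\R\cup\{\infty\}$ when convenient.

\begin{lemma}[Gluing]\label{gluing}
Every configuration on a net is realized, up to $PSL_2(\R)$, by the developing map of a unique parameter in $\cR$ with that net. This parameter depends continuously on the configuration.
\end{lemma}

\begin{proof}
For each face, take a copy of the closed half plane of the same sign, with the boundary points given by $\xi$. Glue adjacent copies by the identity along the arc that corresponds to their common edge. We obtain a Riemann surface with a meromorphic function $f$, of local degree $2n_p+1$ at the vertex $p$. The group $\cG$ acts conformally through $\rho$, and the action is topologically the standard one. So the surface is $\C$, and there is a unique coordinate in which the generators act as $z+1$, $z+\tau$ and $-z$. The Schwarzian derivative of $f$ is an even elliptic function, whose principal parts are fixed by the local degrees. It equals $-2Q$ for a unique $B$. We move the two real fixed points of $\rho(z\mapsto-z)$ to $f(0)=0$ and $\infty$. Then $f=\kappa v/u$, so $(\tau,B)\in\cR$.

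For a nearby configuration, match the old and new arcs equivariantly by diffeomorphisms that are $C^1$-close to the identity on a set of orbit representatives. Extend them radially over one face in each orbit, viewed as a disc. This gives an equivariant quasiconformal map with small dilatation. As the dilatation tends to $0$, the normalized maps tend to the identity. Hence $\tau$, $f$ and $B$ vary continuously.
\end{proof}

Fix a unitary component $H$. Over the sheet containing $H$, the critical values of $f$ stay real and the local degrees are constant. So $\{\psi=0\}$ moves by an equivariant isotopy. As the sheet is simply connected, we may regard this set as one fixed net $\Gamma$.

Let $\Pi$ be the set of $\cG$-invariant positive length functions $\ell$ on the edges of $\Gamma$ for which every face has perimeter $2\pi$. It is a bounded, relatively open convex polytope. For $\ell\in\overline\Pi$, let $\alpha(p)$ be the signed length of a path from $0$ to $p$, which is well defined modulo $2\pi$. Put $\xi(p)=e^{i\alpha(p)}$. Let the translation by $\omega$ act as multiplication by $e^{i\alpha(\omega)}$, and let $z\mapsto-z$ act as $w\mapsto1/w$. For $\ell\in\Pi$, this is a configuration with unitary monodromy. After fixing two paths, the \emph{rotation angles} $\alpha=(\alpha(1),\alpha(\tau))$ are affine functions on $\overline\Pi$.

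\begin{lemma}\label{polygon}
Gluing is a homeomorphism from $\Pi$ onto $H$. The map $\alpha$ identifies $\Pi$ with an open convex polygon in $\R^2$, and is a real-analytic diffeomorphism of $H$ onto this polygon. In particular, $H$ is simply connected.
\end{lemma}

\begin{proof}
Measuring the edges by $|dF/F|$ gives a continuous map $H\to\Pi$, and gluing recovers the parameter by Lemma \ref{net}. As $\Pi$ is connected, gluing maps all of $\Pi$ into $H$. The glued nets move continuously, so their edges carry the labels given by the isotopy. Hence the two maps are mutually inverse, and $\dim\Pi=2$.

Near a unitary parameter, the common eigenlines of the monodromy vary holomorphically, so $\alpha$ extends holomorphically to a neighborhood in $\HH\times\C$. The map $M$ from the proof of Lemma \ref{surface} is a holomorphic function of $\alpha$. Thus $\alpha$ is a local holomorphic coordinate system there. In particular, the affine map $\alpha$ has rank two on $\Pi$.
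\end{proof}

\section{Boundaries of Unitary Components}\label{boundary}

By Corollary \ref{sheets} and Lemma \ref{polygon}, $\tau$ is a diffeomorphism from $\Pi$ onto a domain $\Omega\subset\HH$. Let $\widehat\Pi$ be the compact disc obtained from $\overline\Pi$ by replacing each corner with the closed interval of directions at that corner. We will extend $\tau$ to $\widehat\Pi$.

\begin{lemma}[Sides]\label{sides}
Each side $s$ of $\Pi$ lies on a line $m\alpha(1)+m'\alpha(\tau)=\mathrm{const}$ with $m,m'\in\Z$. As $\ell\in\Pi$ tends to a point of the closed side $s$ in $\widehat\Pi$, the parameter $\tau$ tends to $x_s=-m/m'\in\mathbb Q\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Let $\Gamma_s$ be the union of the edges whose lengths vanish identically on $s$, and let $E$ be a component of $\Gamma_s$. It contains two distinct vertices. The reflections in them preserve $E$, and so does their product, which is a translation. On $s$, the map $\xi$ is constant on $E$. So $e^{i\alpha(\omega)}=1$ on $s$ for every translation $\omega$ preserving $E$. As $\alpha$ is not constant on $s$, these translations form a cyclic group. Its generator $\omega=m+m'\tau$ gives the first claim.

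Give the torus the metric in which the faces are unit hemispheres, and let $E'$ be the image of $E$. Let $\epsilon$ be the length of $E'$, and let $\delta$ be the minimum of $1$ and the lengths of the edges outside $\Gamma_s$. All lengths are nonnegative affine functions on $\overline\Pi$, so $\epsilon/\delta\to0$ in our limit. This includes the case of tangential approach to an end of $s$.

On the boundary of a face, different pieces of $E'$ are at distance at least $\delta$. So for $\epsilon<t<\delta/2$, the $t$-neighborhood of $E'$ is a regular neighborhood, and its boundary has length at most $Ct$. Its fundamental group has image $\Z\omega$ in $\Lambda_\tau$. Hence some boundary component is essential, and has Euclidean length at least $|\omega|$. The length--area inequality gives
\[
\Im\tau\geq|\omega|^2\int_\epsilon^{\delta/2}\frac{dt}{Ct}.
\]
Thus $|m+m'\tau|^2/\Im\tau\to0$, and $\tau\to x_s$.
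\end{proof}

\begin{lemma}[Corners]\label{corners}
Let $\ell^0$ be a corner of $\Pi$, and let $\dot\ell$ point from $\ell^0$ into the interior. The parameter glued from $\ell^0+t\dot\ell$ extends continuously in $(t,\dot\ell)$ to $t=0$. The limit lies in $\cP$, and its monodromy consists of the translations by $\dot\alpha(\omega)$, the derivatives of $\alpha(\omega)$ in the direction $\dot\ell$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the union of the edges with $\ell^0=0$. The two sides at $\ell^0$ are not parallel. By the previous proof, $\Gamma_0$ therefore contains periodic paths in two different directions, together with all their translates. These paths form a connected set with bounded complementary components. Repeated reflection of any edge in its endpoints gives an unbounded path, which has to meet this set. It follows that $\Gamma_0$ is connected, and that every edge has an endpoint on $\Gamma_0$.

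Rotate the configurations so that $\xi=1$ at a fixed vertex of $\Gamma_0$. At $\ell^0$ we then have $\xi=1$ on all of $\Gamma_0$. So translations act trivially, reflections act as $w\mapsto1/w$, and $\xi=\pm1$ at every vertex. All lengths are thus multiples of $\pi$. If a face has a vertex $p\notin\Gamma_0$, then its two sides at $p$ have length $\pi$, its other sides have length $0$, and $\xi(p)=-1$. Any other face has one side of length $2\pi$, and its other sides have length $0$. In both cases, the vertices of the face that lie on $\Gamma_0$ form a single chain along sides of length $0$.

At $\ell^0+t\dot\ell$ we have $\xi(p)=\pm e^{it\beta_p}$, where $\beta_p$ is linear in $\dot\ell$. The numbers $\beta_p$ are strictly monotone along each of the above chains, since $\dot\ell>0$ on the edges of $\Gamma_0$. Apply the M\"obius map
\[
w\longmapsto\frac2{it}\cdot\frac{w-1}{w+1}.
\]
As $t\to0$, the image of $\xi(p)$ tends to $\beta_p$ if $p\in\Gamma_0$, and to $\infty$ otherwise. The rotation by $t\dot\alpha(\omega)$ tends to the translation by $\dot\alpha(\omega)$, and $w\mapsto1/w$ becomes $w\mapsto-w$. The vertices of each face have distinct limits, so the limit is a configuration. Lemma \ref{gluing} completes the proof.
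\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the last two lemmas, $\tau$ extends continuously to a map $\widehat\Pi\to\overline\HH$. It collapses each closed side $s$ to $x_s$. The open interval of directions at a corner goes to the projection of the parabolic locus of the sheet of $H$. By Lemma \ref{surface} and Corollary \ref{sheets}, this projection is an embedded real-analytic $1$-manifold disjoint from $\Omega$. The map is injective on the interval, since the ratio $\dot\alpha(1):\dot\alpha(\tau)$ determines the direction. Both ends leave $\HH$, so the image is a whole component of this manifold.

Different corners give different arcs. Indeed, $H$ is locally on one side of $\cP$, and $e^{i\alpha(\omega)}\to1$ there. So $\alpha$ has a limit at each point of $\partial H$, and this limit determines the corner.

Next, the points $x_s$ are distinct. Suppose that $x_s=x_{s'}$ for two different sides, and join interior points of these sides by a segment. Its image closes up to a Jordan curve that meets $\partial\HH$ only at $x_s$. One of the two halves of $\Pi$ is mapped into the disc in $\HH$ bounded by this curve. But this half has a side adjacent to $s$, which goes to a point of $\partial\HH$ other than $x_s$. This is a contradiction.

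Hence $\Omega$ is a Jordan domain, and the points $x_s$ occur on $\partial\HH$ in the same cyclic order as on $\partial\Omega$. By Lemma \ref{sides}, $x_s$ is the image of the direction of $s$ under a fixed homeomorphism $\R/\pi\Z\to\partial\HH$. The directions of the successive sides must therefore go exactly once around $\R/\pi\Z$, in one of the two senses. Suppose that $\Pi$ has $k$ sides. In one sense, the increments are the exterior angles, with sum $2\pi$. In the other sense they are the interior angles, with sum $(k-2)\pi$. One of these sums is $\pi$, and so $k=3$. The two parametrizations are given by Lemmas \ref{polygon} and \ref{corners}.
\end{proof}

The sense found in the last paragraph does not depend on $H$. This gives the following extension to all weights of the sign condition in \cite{CL2}.

\begin{corollary}\label{sign}
The number $\Im\bigl(\overline{\partial_B\alpha(1)}\,\partial_B\alpha(\tau)\bigr)$ is nonzero and has the same sign at all points of $\cU$.
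\end{corollary}

\begin{proof}
Invert the derivative of the holomorphic map $(\tau,B)\mapsto\alpha$. This shows that the number is a positive multiple of the real Jacobian of $\tau:\Pi\to\Omega$ in the coordinates $\alpha$. The sign of that Jacobian is determined by the cyclic order of the three points $x_s$.
\end{proof}

From now on, $\mathbf n=(n,0,0,0)$. We need some classical facts \cite[Chapter 23]{WW}, \cite{CLW}. One has $b(\omega)=d(B)\,c(\omega)$, where $d$ is a constant multiple of the Lam\'e spectral polynomial, which is monic of degree $2n+1$ in $B$ and holomorphic in $\tau$. Its roots are simple for almost every $\tau$. They are the values of $B$ for which there is a \emph{Lam\'e function}, i.e.\ a solution whose square is a polynomial in $\wp$. On the curve $Y=\{w^2=d(B)\}$, the solution $u+wv$ has the multipliers $a(\omega)+wc(\omega)$. At the single end of $Y$, where $1/\sqrt B$ is a local coordinate,
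\begin{equation}\label{infinity}
\log|a(\omega)+wc(\omega)|=\Re(\omega\sqrt B)+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{regions}]
We first recover the classification of \cite{EMP}. On the sphere $\C/\cG$, a net has one vertex of valence $2n+1$ and three of valence $1$. So it consists of three edges leading to the univalent vertices, and $n-1$ loops. Every loop separates one univalent vertex from the other two, as it would otherwise lift to a loop in the plane. On the torus, the three edges lift to simple closed curves that meet only at $0$ and have distinct nonzero classes modulo $2$. Any two of their classes $\gamma_1,\gamma_2,\gamma_3$ thus form a basis, and the three slopes are the vertices of a Farey triangle. The net consists of $2k_j+1$ parallel copies of $\gamma_j$, where $k_j\geq0$ and $k_1+k_2+k_3=n-1$.

Conversely, every Farey triangle and every such triple define a net, up to equivariant isotopy and a global change of signs. The copies of $\gamma_j$ have lengths $\ell_j,2\pi-\ell_j,\dots,\ell_j$, and
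\[
\Pi=\{\ell_j>0,\ \ell_1+\ell_2+\ell_3=2\pi\}.
\]
By Lemmas \ref{gluing} and \ref{polygon}, the net belongs to exactly one unitary component. By Lemma \ref{sides}, the side $\ell_j=0$ goes to the vertex of the Farey triangle given by $\gamma_j$. There are $n(n+1)/2$ triples.

By a theorem of Lin \cite{Li} (see also \cite[\S1]{CFL}), the closure of $\{N_n>0\}$ in $\HH$ misses the imaginary axis, and hence all Farey edges. So each $\Omega$, together with its three arcs, lies in the open Farey triangle with the same vertices.

Let $L$ be the union of all these arcs. It is the projection of $\cP$. As $\cP$ is a closed submanifold contained in $\{d=0\}$, only finitely many arcs meet any compact set. The number $N_n(\tau)$ is finite \cite{CL2} and counts the domains containing $\tau$, so it is locally constant off $L$. Two arcs either coincide or meet in isolated points. If they coincide, then their domains have the same third vertex, and lie on the same side. So $N_n$ jumps across $L$ at a dense set of points of $L$. Finally, every arc reaches $\partial\HH$, so the union of $L$ with the complement of $\HH$ in the sphere is connected. The components of $\HH\setminus L$ are therefore simply connected.
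\end{proof}

\section{The Number of Critical Points}\label{counting}

Call $\tau$ \emph{generic} if the torus is not rectangular, $\tau\notin L$, and $d$ has simple roots. Since the sets $\{N_n\geq k\}$ are open, it suffices to bound $N_n$ at generic parameters. At a root of $d$, the map $\omega\mapsto a(\omega)c(\omega)$ is additive, so it extends to a real-linear map of $\C$. This map is invertible because $\tau\notin L$. Let $\epsilon=\pm1$ be the sign of its determinant; we call it the \emph{sign} of the root.

\begin{lemma}[Degree count]\label{degree}
For generic $\tau$, we have $2N_n(\tau)\leq1+\bigl|\sum\epsilon\bigr|$, where the sum is over the roots of $d$.
\end{lemma}

\begin{proof}
Consider the map $Y\to\R^2$ with components $\log|a(\omega)+wc(\omega)|$ for $\omega=1,\tau$. By \eqref{infinity}, it is proper of degree $\pm1$. It vanishes at the two points over each unitary $B$, and by Corollary \ref{sign} these $2N_n$ points have the same local degree $\pm1$. Its other zeros are the roots of $d$. There its components are $\Re(a(\omega)c(\omega)w)+O(|w|^2)$, so the local degree is $\epsilon$, up to a sign common to all roots.
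\end{proof}

We will show that most roots come in close pairs, and that the signs cancel in asymptotically at least half of these pairs. The estimates have to be uniform as the torus degenerates.

After rescaling the lattice, there is a function $x=\wp+\mathrm{const}$ with
\[
(x')^2=4P(x),\qquad P(x)=(x-e_1)(x-e_2)(x-e_3),\qquad(e_1,e_2,e_3)=(1,e,0),
\]
where $|e|\leq|e-1|\leq1$ and $e\notin\R$. Put $\nu=n+\frac12$. Then
\[
Q=\nu^2(x-t)-x/4,
\]
where $t$ is an affine function of $B$. We use $t$ as the variable of $d$. Let $K$ be the closed triangle with vertices $e_j$.

P\'olya's theorem \cite{Po} says the following. If $Py''+P\sum_jr_j(x-e_j)^{-1}y'=Vy$, with $r_j>0$ and $V$ linear, has a nonconstant polynomial solution, then the zero of $V$ lies in $K$. Removing the factors $\sqrt{x-e_j}$ from a Lam\'e function gives such an equation, in which $4V$ differs from $\nu^2(x-t)$ by a linear function with bounded coefficients. Hence
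\begin{equation}\label{hull}
\text{every root of $d$ lies within $O(n^{-2})$ of $K$.}
\end{equation}

Let $R_j$ be the ray from $e_j$ that points away from the incenter of $K$. The three rays lift to closed curves on the torus that meet only at $0$. As before, we can orient their classes so that $\gamma_1+\gamma_2+\gamma_3=0$, and any two of them form a basis. Write $a_j=a(\gamma_j)$ and $c_j=c(\gamma_j)$. The product of the three monodromy matrices is $I$, so $a_jc_k+a_kc_j=-c_l$ for every permutation $(j,k,l)$ of $(1,2,3)$. Where $c_1c_2c_3\neq0$, it follows that
\begin{equation}\label{heron}
a_j=\frac{c_j^2-c_k^2-c_l^2}{2c_kc_l},\qquad d=\frac{a_j^2-1}{c_j^2}=\frac{\prod_{\pm,\pm}(c_1\pm c_2\pm c_3)}{4(c_1c_2c_3)^2}.
\end{equation}
At a root, the vanishing factor is $\pm(a_1c_1+a_2c_2+a_3c_3)$. Define, modulo $2\pi i$,
\[
\phi_j(t)=\lim_{T\to\infty,\ T\in R_j}\left(\int_{e_j}^T\sqrt{\frac{x-t}{P(x)}}\,dx-\log T\right),
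\]
where the integral is taken along $R_j$ and the square root is asymptotic to $1/x$.

\begin{lemma}[Uniform asymptotics]\label{wkb}
Let $e\notin\R$, $|e|\leq1$ and $|e-1|\geq\frac12$. If $4\operatorname{dist}(t,K)\leq\min_k|t-e_k|$, then
\[
c_j=\pm\exp(\nu\phi_j(t))\,\bigl(1+O(1/n)\bigr).
\]
The constant depends only on a positive lower bound for $\min_k|t-e_k|$.
\end{lemma}

\begin{proof}
We use the Liouville--Green approximation \cite[Chapter 6, \S11]{Ol} for $y''=(\nu^2q+q_0)y$. Let $S=\int\sqrt q\,dz$, and suppose that $\Re S$ increases along a path. Then on this path there is a solution $q^{-1/4}\exp(\nu S)(1+\eta)$ with
\[
|\eta|,\ \frac{|\eta'|}{\nu|q|^{1/2}}\leq\exp(\mathcal V/\nu)-1,\qquad\mathcal V=\int\left|q^{-1/4}(q^{-1/4})''-q_0q^{-1/2}\right||dz|,
\]
where the integral starts at the initial point. We take $q=x-t$ and $q_0=-x/4$, and lift $R_j$ to a path from $0$ to $\gamma_j/2$.

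Measure arguments from the direction of $R_j$. For $x\in R_j$, the arguments of $x-e_k$ and $x-e_l$ have opposite signs and modulus at most $\pi/2$. Let $t'$ be the point of $K$ nearest to $t$. The argument of $x-t'$ lies between these two, and $|x-t'|\geq|e_j-t'|\geq3|t-t'|$. So $(x-t)\,dx^2/P(x)$ has argument of modulus less than $3\pi/4$ along $R_j$, and $\Re S$ is monotone. Moreover, $|q|\geq\frac12\min_k|t-e_k|$.

The integrand of $\mathcal V$ is the modulus of
\[
\frac{5P}{4q^{5/2}}-\frac{P'}{2q^{3/2}}+\frac x{4q^{1/2}},\qquad\text{and}\qquad|dz|=\frac{|dx|}{2|P|^{1/2}}.
\]
For large $x$, the leading terms cancel, and this expression is $O(|x|^{-1/2})$. For bounded $x$, it is $O(|x|+|x-e|)$, so its product with $|dz|$ is at most $C\sum_k|x-e_k|^{-1/2}|dx|$. Hence $\mathcal V$ is uniformly bounded, even as $e\to0$.

Normalize $S=\log z+o(1)$ at $0$. The solution above is then $v$, and $2S(\gamma_j/2)=\phi_j$. Evaluating the Wronskian of $v(z)$ and $v(z+\gamma_j)$ at $-\gamma_j/2$ gives $\nu c_j=\pm(vv')(\gamma_j/2)$, and the lemma follows.
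\end{proof}

Now take any sequence of generic parameters with $n\to\infty$. After passing to a subsequence, we may assume that $e\to e_*$, that $K\to K_*$, and that $\arg e$ and the directions of the rays converge. We may also assume that the measures
\[
\frac1{2n+1}\sum_{d(t)=0}\delta_t\qquad\text{and}\qquad\frac1{2n+1}\sum_{d(t)=0}\epsilon(t)\,\delta_t
\]
converge weakly to $\mu$ and $\sigma$. By \eqref{hull}, $\mu$ is a probability measure on $K_*$, and $|\sigma|\leq\mu$. Let $W$ be the bounded open set where
\[
5\operatorname{dist}(t,K_*)<\operatorname{dist}(t,\{0,e_*,1\}).
\]
It contains $K_*\setminus\{0,e_*,1\}$, and Lemma \ref{wkb} holds locally uniformly on it.

If $e_*\neq0$, the functions $\phi_j$ are holomorphic in $(t,e)$ near each point of $W\times\{e_*\}$. Their $t$-derivatives are $-\frac12\int_{R_j}dx/y$ on the elliptic curve $y^2=(x-t)P(x)$. The arcs $R_j\cup R_l$ and $R_k\cup R_l$ join branch points, and can be isotoped so that they share only $e_l$. Therefore, up to a common factor,
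\begin{equation}\label{periods}
\phi_j'-\phi_l'\text{ and }\phi_k'-\phi_l'\text{ form a basis of the periods of this curve.}
\end{equation}
In particular, they are nonzero and their ratio is not real. So the \emph{triple points} of $W$, where the three limits of $\Re\phi_j$ agree, are isolated.

If $e_*=0$, then locally on $W$ and for all small non-real $e$, we have
\begin{equation}\label{cusp}
\phi_2-\phi_3=\pm i\pi g,\qquad\phi_1-\phi_3=g\log e+h+i\pi.
\end{equation}
Here the logarithm is the principal one, $g$ and $h$ are holomorphic in $(t,e)$ across $e=0$, and $g=\sqrt t+O(e)$. To see this, write the integrand near $x=0$ as
\[
\frac{g\,dx}{\sqrt{x(x-e)}}+d\bigl(A\sqrt{x(x-e)}\bigr),
\]
where $g$ is chosen to match the period around $[0,e]$ and $A$ is holomorphic, and integrate the first term explicitly. For real $0<e<t<1$, the numbers $g$, $\phi_1$ and $\phi_3+i\pi$ are real. So $g$ and $h$ are real for real arguments. In this case $\Re(\phi_1-\phi_3)\to-\infty$, and there are no triple points.

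\begin{lemma}\label{atoms}
The measure $\mu$ has no atoms.
\end{lemma}

\begin{proof}
On a dense open subset $W'$ of $W$, one of the $\Re\phi_j$ is strictly the largest in the limit. By \eqref{heron} and Lemma \ref{wkb}, a compact subset of $W'$ contains no roots for large $n$, and on it
\[
\nu^{-1}\log|d|=4\max_j\Re\phi_j-2\sum_j\Re\phi_j+o(1).
\]
The limit of the right side is bounded on $W'$. If $e_*\neq0$, this is because each $\Re\phi_j$ is bounded. If $e_*=0$, the limit is $2\pi|\Im\sqrt t|-2\Re\phi_1$, and $\Re\phi_1$ is bounded. Up to an additive constant, the limit is also $2\int\log|t-t'|\,d\mu(t')$. This potential would tend to $-\infty$ at an atom, whereas $W'$ accumulates at every point of $K_*$.
\end{proof}

\begin{lemma}[Cancellation of signs]\label{cancel}
We have $|\sigma|\leq\frac12\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{atoms}, it suffices to prove this in a small disc about each point $t_0\in K_*\cap W$ that is not a triple point. We may assume that $t_0\notin W'$, so the maximum is attained by exactly two indices $k,l$. Put
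\[
Z=\phi_k-\phi_l,\qquad X=\phi_j-\phi_l.
\]
On the disc, $Z$ converges to a univalent function with $\Re Z(t_0)=0$, and $\Re X$ is less than a negative constant. Thus $c_j/c_l$ is exponentially small.

Define $t_m$ by $\nu Z(t_m)=i\pi m$, $m\in\Z$. Apply Rouch\'e's theorem to the factors in \eqref{heron}, in the coordinate $\nu Z$. It shows that the roots of $d$ in a slightly smaller disc form pairs, with one pair within $O(n^{-2})$ of each $t_m$. The two roots of a pair are zeros of factors that differ only in the sign of $c_j$. So $a_jc_j/(a_lc_l)$ equals $c_j/c_l$ at one of them and $-c_j/c_l$ at the other. We will check below that at both roots
\begin{equation}\label{close}
\nu X=\nu X(t_m)+o(1),
\end{equation}
uniformly in $m$. Put $\theta(s)=\Im X(Z^{-1}(is))$, so that $\theta'=\Re(X'/Z')$. By Lemma \ref{wkb} and \eqref{close}, there is a sequence $\eta_n\to0$ such that the two roots have opposite signs unless
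\[
\operatorname{dist}\bigl(\nu\theta(\pi m/\nu),\pi\Z\bigr)<\eta_n.
\]
Call such an index $m$ \emph{resonant}. We will also check that one of the following alternatives holds.
\begin{enumerate}
\item[(I)] The distance from $\theta'$ to $\Z$ is bounded below.
\item[(II)] There are numbers $\delta=\delta_n\to0$ and a constant $c>0$ such that $\theta=\pi+O(\delta+n^{-2})$ and $|\theta'|\geq c\delta-O(n^{-2})$.
\end{enumerate}
Under (I), no two consecutive indices are resonant for large $n$. Under (II), note that $\nu\pi\in\frac\pi2+\pi\Z$. So there are no resonant indices if $n\delta$ is below a small constant. Otherwise, $\nu\theta(\pi m/\nu)$ is monotone in $m$, with steps at least $c\delta$, and ranges over an interval of length $O(n\delta)$. The number of resonant indices is then $O(n\delta)\cdot O(1+\eta_n/\delta)=o(n)$. In all cases, summing a nonnegative continuous test function over the roots gives $|\sigma|\leq\frac12\mu$ near $t_0$.

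\medskip
\noindent\textbf{Case 1: \boldmath{$e_*\notin\R$}.}\quad
The derivative $X'$ is bounded, which gives \eqref{close}. If the limit of $\Re(X'/Z')$ at $t_0$ were an integer, the period lattice in \eqref{periods} would be rectangular. The four branch points would then lie on a circle. But $t_0$ lies strictly inside the circumcircle of $K_*$. So (I) holds.

\medskip
\noindent\textbf{Case 2: \boldmath{$0<e_*\leq\frac12$}.}\quad
Again $X'$ is bounded, and \eqref{close} holds. For real $t$ and $e$, the integrand is imaginary on whichever of $(0,e)$ and $(e,1)$ does not contain $t$. So we can take $k=2$ and $\{j,l\}=\{1,3\}$. For real arguments, $Z$ is then imaginary and, with a suitable branch, $\Im X=\pi$.

Put $\delta=|\Im e|$. By \eqref{hull}, the points $t_m$ lie within $O(n^{-2})$ of the convex set $K$. As they are spaced at distances $O(1/n)$, so does the curve $\Re Z=0$. On this curve $\Im t=O(\delta+n^{-2})$, which gives the first estimate in (II).

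By \eqref{periods}, $X'/Z'$ is a locally univalent function of the cross-ratio
\[
\lambda=\frac{t(1-e)}{e(1-t)},
\]
and it is imaginary for real $\lambda$. Hence $|\theta'|$ is comparable to $|\Im\lambda|$, and so to the distance from $t$ to the circle through $0,e,1$. Divide vertical distances by $\delta$. The arc of this circle from $0$ to $1$ then converges to an arc of a parabola, and $K$ converges to an inscribed triangle. Since $t_0\notin\{0,e_*,1\}$, the points of $K$ near $t_0$ are at distance at least $c\delta$ from the circle. This gives the second estimate in (II).

\medskip
\noindent\textbf{Case 3: \boldmath{$e_*=0$}.}\quad
Take $(j,k,l)=(1,2,3)$, and use the coordinates $(g,e)$ from \eqref{cusp}. Now $X'$ is unbounded, so \eqref{close} needs a better estimate for the position of the roots. The number $2a_1$ is the trace of the monodromy of
\[
4Py_{xx}+2P'y_x=Qy
\]
around $|x|=\frac12$. So it is holomorphic across $e=0$. At $e=0$, the exponents at $x=0$ are $\pm\nu\sqrt t/2$, and $a_1=\cos\pi\nu g$. Fix $g$ near $\sqrt{t_0}$ with $|\Im g|\leq1/\nu$. By \eqref{heron}, \eqref{cusp} and Lemma \ref{wkb}, $a_1$ is uniformly bounded for $e$ in a fixed disc about $0$. The Schwarz lemma gives
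\[
a_1=\cos\pi\nu g+O(|e|),
\]
uniformly in $n$. At a root of $d$ we have $a_1=\pm1$, so $\nu g$ is within $O(|e|^{1/2})$ of an integer. The error in \eqref{close} is therefore $O(|e|^{1/2}|\log e|)=o(1)$.

Put $\beta=\arg e\in[-\frac\pi2,\frac\pi2]$. On the curve $\Re Z=0$, the coordinate $g=\pm s/\pi$ is real, and
\[
\theta(s)=\pi\pm s\beta/\pi+\Im h.
\]
As $h$ is real for real $(g,e)$, the last term and its derivative in $s$ are $O(|\Im e|)=o(|\beta|)$. So (I) holds if $\beta$ has a nonzero limit, and (II) holds with $\delta=|\beta|$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{cancel}, every sequence of generic parameters has a subsequence along which $|\sum\epsilon|\leq n+o(n)$. By Lemma \ref{degree}, this proves the upper bound.

For the lower bound, consider the Farey triangle with vertices $0,1,\infty$, and let $\gamma_1=1$ in the proof of Theorem \ref{regions}. There are $\lceil n/2\rceil$ triples with $k_2=k_3$. For each of them, the surface glued with $\ell_2=\ell_3$ has an anticonformal involution that preserves the slope of $\gamma_1$ and exchanges the other two slopes. So $\Re\tau=\frac12$. By Lemma \ref{sides}, $\tau\to\infty$ as $\ell_1\to0$. Hence all these $\lceil n/2\rceil$ domains contain $\frac12+iT$ for every sufficiently large $T$.
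\end{proof}

\end{document}
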